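\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\di}{\diamondsuit}
\newcommand{\odi}{\overline{\diamondsuit}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\bf Short solutions to some problems on symmetrization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize In [C. Saroglou, On some problems concerning symmetrization operators, arXiv:1809.10715], four questions of Bianchi, Gardner and Gronchi are answered, two of them in part. We give short, self-contained proofs of the main theorems of that paper. We also extend the nonexistence theorem for $V_j$-preserving symmetrizations to all subspaces of codimension at least two, and show that the extra hypothesis in the characterization of Minkowski symmetrization can be dropped exactly when the subspace is not $\{o\}$.
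\end{abstract}

\section{Introduction}\label{s-intro}

Bianchi, Gardner and Gronchi \cite{BGG} characterized Steiner and Minkowski symmetrization by a few natural properties, and ended their paper with a list of open problems. These were taken up by Saroglou \cite{Sa}, whose proofs are the only ones we know of. The purpose of this note is to replace them by much shorter ones. We first set up the notation, which is that of \cite{BGG} and \cite{Sa}.

Throughout, $n\geq 2$. We write $o$, $B_2^n$ and $\Sp$ for the origin, the unit ball and the unit sphere of $\R^n$, and $\sigma$ for the uniform probability measure on $\Sp$. We fix a subspace $H$ of dimension $i\in\{0,\dots,n-1\}$. For a point or a set $A$, the orthogonal projection onto $H$ is $A|H$ and the reflection in $H$ is $A^H$; thus $x^H=2(x|H)-x$. If $A^H=A$, then $A$ is \textit{$H$-symmetric}. The nonempty compact convex subsets of $\R^n$ form the class $\K^n$, and those with interior points, the convex bodies, form $\K^n_n$. The letter $\B$ stands for either class, and $\B_H$ for its $H$-symmetric members.

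We need only textbook facts about the support function $h_K(v)=\max_{x\in K}\langle x,v\rangle$ and the intrinsic volumes $V_j$ (see \cite{S}). Each $V_j$ is increasing, translation invariant and continuous in the Hausdorff metric, and is the $j$-dimensional volume on sets of dimension at most $j$. Moreover, $V_1(K)$ is a fixed positive multiple of $\int_{\Sp}h_K\,d\sigma$, so $V_1$ is strictly increasing on $\K^n$.

A \textit{symmetrization} is a map $\di:\B\to\B_H$. It is called
\begin{itemize}\setlength{\itemsep}{0pt}
\item (\textit{strictly}) \textit{monotonic} if it preserves (strict) inclusions;
\item \textit{idempotent} if $\di\di K=\di K$, \textit{$F$-preserving} if $F(\di K)=F(K)$, and \textit{projection invariant} if $(\di K)|H=K|H$, in each case for all $K\in\B$;
\item \textit{invariant on $H$-symmetric sets} if it fixes every member of $\B_H$;
\item \textit{invariant on $H$-symmetric spherical cylinders} if it fixes every set $x+r(B_2^n\cap H)+s(B_2^n\cap H^\perp)$ with $x\in H$ and $r,s>0$;
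\item \textit{invariant under translations orthogonal to $H$ of $H$-symmetric sets} if $\di(K+y)=K$ whenever $K\in\B_H$ and $y\in H^\perp$.
\end{itemize}
For brevity, we say that $\di$ is \textit{$j$-admissible} if it is monotonic, $V_j$-preserving and invariant on $H$-symmetric sets. Minkowski symmetrization $M_HK=\frac12(K+K^H)$ is $1$-admissible, and for $i=n-1$ Steiner symmetrization is $n$-admissible.

We now recall the questions of \cite{BGG}, two of them merged into one, and explain after each what is proved here and what is taken from \cite{Sa}.

\begin{problem}\label{p-1}
Do $j$-admissible symmetrizations exist for $2\leq j\leq n-1$?
\end{problem}

By \cite[Theorem 4.1]{Sa}, there are none when $2\leq j\leq n-i$. That proof goes through projection invariance, an induction on the dimension showing that bodies are sent to bodies, and the exact determination of the image of a segment by means of cylinders, cones and Steiner symmetrization. In Section \ref{s-Vj} we keep only Saroglou's thin cylinder and his test body built on a triangle. None of the other steps is needed, and the resulting argument covers all $j\geq2$ when $i\leq n-2$.

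\begin{problem}\label{p-2}
Let $i\geq1$, and let $\di$ be monotonic and invariant on $H$-symmetric spherical cylinders. Must $\di$ be projection invariant if it is strictly monotonic and idempotent, or if it preserves a strictly increasing set function?
\end{problem}

Both answers are positive, by \cite{BGG} for $i\in\{1,n-1\}$ and by \cite[Theorems 3.1 and 3.2]{Sa} in general. The idea in \cite{Sa} is that $\di$ also fixes cylinders over other convex bases. In Section \ref{s-cyl} we use it to prove both theorems at once, for both classes $\B$, without auxiliary lemmas.

\begin{problem}\label{p-3}
Is every $1$-admissible symmetrization invariant under translations orthogonal to $H$ of $H$-symmetric sets?
\end{problem}

For $i=n-1$, it is shown in \cite{BGG} that $M_H$ is the only such symmetrization. For general $i$, \cite[Theorem 5.2]{Sa} gives a positive answer under the additional hypothesis that $\di$ is \textit{canonical} (Definition \ref{d-can}), by way of projection invariance and a reduction to the plane. In Section \ref{s-V1} we prove this directly, by stretching a segment. We then settle the problem without the hypothesis: the answer is positive for $i\geq1$ and negative for $i=0$.

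\section{Passing to lower-dimensional sets}\label{s-ext}

Sections \ref{s-Vj} and \ref{s-V1} use the following construction from \cite{Sa}. We apply it for $\B=\K^n$ as well as for $\B=\K^n_n$, so that the two classes need not be treated separately.

\begin{definition}
The \textit{natural extension} of a monotonic symmetrization $\di:\B\to\B_H$ is given by
$$\odi K=\bigcap_{\delta>0}\di(K+\delta B_2^n),\qquad K\in\K^n.$$
\end{definition}

\begin{lemma}\label{l-ext}
If $\di$ is $j$-admissible, then $\odi$ is a $j$-admissible symmetrization on $\K^n$. If $j=1$, then $\odi=\di$ on $\B$.
\end{lemma}

\begin{proof}
As $\delta\downarrow0$, the $H$-symmetric compact convex sets $\di(K+\delta B_2^n)$ decrease, so they converge to $\odi K$ in the Hausdorff metric. The three properties pass to the limit, because $V_j$ is continuous and $K+\delta B_2^n$ is $H$-symmetric whenever $K$ is. For $K\in\B$ we have $\di K\subseteq\odi K$. If $j=1$, these two sets have the same $V_1$, hence coincide.
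\end{proof}

We shall use without comment that a $j$-admissible symmetrization on $\K^n$ respects inclusions with $H$-symmetric sets: if $L\in\K^n_H$, then $K\subseteq L$ implies $\di K\subseteq L$, and $K\supseteq L$ implies $\di K\supseteq L$.

\section{Operators that fix $H$-symmetric spherical cylinders}\label{s-cyl}

This section answers Problem \ref{p-2}.

\begin{theorem}\label{t-proj}
Let $i\in\{1,\dots,n-1\}$, and let $\di:\B\to\B_H$ be monotonic and invariant on $H$-symmetric spherical cylinders. Suppose that either
\begin{enumerate}[i)]\setlength{\itemsep}{0pt}
\item $\di$ is strictly monotonic and idempotent, or
\item $\di$ is $F$-preserving for some strictly increasing $F:\B\to[0,\infty]$.
\end{enumerate}
Then $\di$ is projection invariant.
\end{theorem}

\begin{proof}
No $T\in\B$ satisfies $T\subsetneq\di T$, since this would give $\di T\subsetneq\di\di T$ in case (i) and $F(T)<F(\di T)$ in case (ii).

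Let $K\in\B$ and $\delta>0$. For large $s$, the convex body
$$T=(K|H)+\delta(B_2^n\cap H)+s(B_2^n\cap H^\perp)$$
contains $K$. It is a union of $H$-symmetric spherical cylinders, so $T\subseteq\di T$, and therefore $\di T=T$. Hence $\di K\subseteq T$, and letting $\delta\to0$ gives $(\di K)|H\subseteq K|H$.

For $z\in K$, apply this inclusion to $K\cap(z+\delta B_2^n)$, which belongs to $\B$. By monotonicity, $(\di K)|H$ contains a point within distance $\delta$ of $z|H$. Since $\delta$ is arbitrary and $(\di K)|H$ is closed, it contains $z|H$.
\end{proof}

\section{Operators that preserve $V_j$, $j\geq2$}\label{s-Vj}

Our aim here is the following theorem. It contains \cite[Theorem 4.1]{Sa}, because $2\leq j\leq n-i$ forces $i\leq n-2$.

\begin{theorem}\label{t-Vj}
If $i\in\{0,\dots,n-2\}$ and $j\in\{2,\dots,n\}$, then no symmetrization $\di:\B\to\B_H$ is $j$-admissible.
\end{theorem}

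\begin{proof}
Suppose that $\di$ is $j$-admissible. Choose an orthonormal basis $e_1,\dots,e_n$ of $\R^n$ consisting of vectors of $H\cup H^\perp$, with $e_1,e_2\in H^\perp$. The subspaces $P=\operatorname{span}\{e_1,e_2\}$ and $E=\operatorname{span}\{e_1,\dots,e_j\}$ are $H$-symmetric.

Let $\ell\subseteq P$ be a line through $o$, let $I\subseteq\ell$ be a segment, and let $I'$ be its translate centered at $o$. We claim that
\begin{equation}\label{e-chord}
I'\subseteq\odi I.
\end{equation}
Put $D=B_2^n\cap E\cap\ell^\perp$ and $Z=\odi(I+\delta D)$, where $\delta>0$. The set $I+\delta D$ lies in a compact $H$-symmetric piece of the cylinder $\ell+\delta D$, and so does $Z$. Thus $Z\subseteq(Z|\ell)+\delta D$, and
$$V_1(I)\,V_{j-1}(\delta D)=V_j(I+\delta D)=V_j(Z)\leq V_1(Z|\ell)\,V_{j-1}(\delta D).$$
The segment $Z|\ell$ is centered at $o$, because $Z$ is $H$-symmetric and $\ell\subseteq H^\perp$. It follows that
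$$I'\subseteq Z|\ell\subseteq Z+\delta B_2^n\subseteq\di(I+2\delta B_2^n)+\delta B_2^n.$$
The right-hand side tends to $\odi I$ as $\delta\to0$, which proves \eqref{e-chord}.

Now let $T\subseteq P$ be an equilateral triangle with vertices $v_1,v_2,v_3$ and centroid $o$. Applying \eqref{e-chord} to its medians $[-\frac12v_k,v_k]$, we see that $\odi T$ contains the hexagon $X=\frac34\conv\{\pm v_1,\pm v_2,\pm v_3\}$, whose area is $\frac9{16}\cdot2V_2(T)=\frac98V_2(T)$. Let $Q=\conv\{\pm e_3,\dots,\pm e_j\}$, with $Q=\{o\}$ if $j=2$, and let $K=\conv(T\cup Q)$. Since $Q$ is $H$-symmetric, $\odi K\supseteq\conv(X\cup Q)$. For every compact convex $A\subseteq P$ containing $o$, the iterated bipyramid $\conv(A\cup Q)$ has $j$-dimensional volume $2^{j-1}V_2(A)/j!$. Hence
$$V_j(K)=V_j(\odi K)\geq V_j(\conv(X\cup Q))=\tfrac98V_j(K),$$
which is impossible since $V_j(K)>0$.
\end{proof}

\section{Operators that preserve mean width}\label{s-V1}

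We begin with the additional hypothesis used in \cite{Sa}.

\begin{definition}\label{d-can}
A symmetrization on $\K^n$ is \textit{canonical} if the image of each segment lying in a translate of $H^\perp$ is a segment. A monotonic symmetrization on $\K^n_n$ is canonical if its natural extension is.
\end{definition}

The first of the three results of this section is \cite[Theorem 5.2]{Sa}, with a supplement for $i=0$. The other two solve Problem \ref{p-3}.

\begin{theorem}\label{t-can}
Let $i\in\{0,\dots,n-1\}$. If $\di:\B\to\B_H$ is $1$-admissible and canonical, then it is invariant under translations orthogonal to $H$ of $H$-symmetric sets. If $i=0$, then moreover $\di=M_H$.
\end{theorem}

\begin{theorem}\label{t-mink}
Let $i\in\{1,\dots,n-1\}$. The only $1$-admissible symmetrization $\di:\B\to\B_H$ is $M_H$.
\end{theorem}

\begin{theorem}\label{t-ex}
Let $H=\{o\}$. Put $\di\{o\}=\{o\}$ and, for all other $K\in\K^n$,
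$$\di K=\frac{V_1(K)}{V_1(K_o)}\,M_HK_o,\qquad\text{where }K_o=\conv(K\cup\{o\}).$$
Then $\di$ is a $1$-admissible symmetrization on $\K^n$ and on $\K^n_n$, and it is not invariant under translations of $H$-symmetric sets.
\end{theorem}

Theorems \ref{t-can} and \ref{t-mink} together also give \cite[Corollary 5.4]{Sa}: for every $i$, a canonical $1$-admissible symmetrization equals $M_H$. By Lemma \ref{l-ext}, we may and do assume $\B=\K^n$ in their proofs.

\begin{proof}[Proof of Theorem \ref{t-can}]
Let $x\in H$ and $a,y\in H^\perp$. For $t\geq1$, the segment $I_t=x+y+t[-a,a]$ lies in the $H$-symmetric set $x+[-y,y]+t[-a,a]$, and so does $\di I_t$. In particular, $\di I_t$ is an $H$-symmetric segment in $x+H^\perp$, so it is centered at $x$. It has the same length as $I_t$, and it contains $\di I_1$. Hence $\di I_t=x+t[-b,b]$, where $|b|=|a|$ and $b$ does not depend on $t$. Thus $b\in t^{-1}[-y,y]+[-a,a]$ for all $t\geq1$, which forces $b=\pm a$. We have shown that
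\begin{equation}\label{e-seg}
\di(x+y+[-a,a])=x+[-a,a].
\end{equation}
Every $K\in\K^n_H$ is a union of (possibly degenerate) segments $x+[-a,a]$, so \eqref{e-seg} gives $\di(K+y)\supseteq K$. If $i=0$, then \eqref{e-seg} applies to every segment $[p,q]$ in any $K\in\K^n$ and gives $\frac12(p-q)\in\di K$; that is, $\di K\supseteq M_HK$. In both inclusions the two sides have the same $V_1$, so both are equalities.
\end{proof}

For Theorem \ref{t-mink} we need one lemma, which localizes the preservation of mean width. Its first step is the device by which Crandall and Tartar \cite{CT} showed that order-preserving, integral-preserving maps are nonexpansive in $L^1$.

\begin{lemma}\label{l-cone}
Let $\di$ be $1$-admissible on $\K^n$, let $L\in\K^n_H$, and let $N=\{v\in\Sp:h_L(v)<0\}$ be nonempty. Then
$$\int_Nh_{\di A}\,d\sigma\leq\int_Nh_A\,d\sigma,\qquad A\in\K^n.$$
\end{lemma}

\begin{proof}
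For $t>0$, the image of $\conv(A\cup tL)$ contains $\di A$ and $tL$. Since $\di$ preserves $V_1$,
$$\int_{\Sp}\big(\max\{h_{\di A},th_L\}-\max\{h_A,th_L\}\big)\,d\sigma\leq0.$$
The integrand is bounded in absolute value by $|h_{\di A}-h_A|$. As $t\to\infty$, it tends to $h_{\di A}-h_A$ on $N$ and to $0$ where $h_L>0$. Since $h_L$ is convex and takes a negative value, its zeros lie on the boundary of the convex cone $\{h_L<0\}$, which meets $\Sp$ in a null set. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mink}]
Fix $K\in\K^n$, $\varepsilon>0$ and $u\in\Sp\setminus(H\cup H^\perp)$. The vectors $u$ and $u^H$ are linearly independent, so there is a point $p$ with
$$\langle p,u\rangle=h_K(u)+\varepsilon,\qquad\langle p,u^H\rangle=h_K(u^H)+\varepsilon.$$
We apply Lemma \ref{l-cone} to
$$L=\conv\big((K-p)\cup(K-p)^H\big),\qquad A=\conv(K\cup\{p\}).$$
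The set $N$ is open in $\Sp$ and $H$-symmetric, and it contains $u$ because $h_L(u)=-\varepsilon$. For $v\in N$ we have $h_K(v)<\langle p,v\rangle$, and so $h_A(v)=\langle p,v\rangle$. By the lemma and the symmetry of $N$,
$$\int_Nh_{\di A}\,d\sigma\leq\int_N\langle p,v\rangle\,d\sigma(v)=\int_N\langle p|H,v\rangle\,d\sigma(v).$$
On the other hand, $\di\{p\}$ is an $H$-symmetric convex subset of $[p,p^H]$, so $p|H\in\di\{p\}\subseteq\di A$. Thus $h_{\di A}\geq\langle p|H,\cdot\rangle$, and by continuity equality holds throughout $N$. In particular,
$$h_{\di K}(u)\leq h_{\di A}(u)=\langle p|H,u\rangle=\tfrac12\big(\langle p,u\rangle+\langle p,u^H\rangle\big)=h_{M_HK}(u)+\varepsilon.$$
Here $\varepsilon$ is arbitrary and, since $1\leq i\leq n-1$, the vectors $u$ under consideration are dense in $\Sp$. Hence $\di K\subseteq M_HK$. These sets have the same $V_1$, so they are equal.
\end{proof}

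\begin{proof}[Proof of Theorem \ref{t-ex}]
Clearly $\di$ preserves $V_1$ and sends convex bodies to convex bodies. An $H$-symmetric $K$ satisfies $K_o=K$, so it is fixed. Write $h_K^\pm=\max\{\pm h_K,0\}$. Since $h_{K_o}=h_K^+$, for $K\neq\{o\}$ we have
$$0\leq\frac{V_1(K)}{V_1(K_o)}=1-\frac{\int_{\Sp}h_K^-\,d\sigma}{\int_{\Sp}h_K^+\,d\sigma}.$$
When $K$ is enlarged, $h_K^-$ decreases and $h_K^+$ increases, so this factor does not decrease. The set $M_HK_o$ also grows with $K$, and it contains $o$. Therefore $\di$ is monotonic.

Finally, let $K=B_2^n+y$ with $|y|=2$. Then $K_o$, and with it $M_HK_o$, has width $3$ in the direction of $y$ and width $2$ in the directions orthogonal to $y$. So $\di K$ is not a ball.
\end{proof}

By Theorem \ref{t-can}, this example is not canonical. Taking $n=2$ therefore answers \cite[Problem 5.9]{Sa} in the negative. One case of Problem \ref{p-1} is not settled by our arguments.

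\begin{problem}
Let $i=n-1$ and $2\leq j\leq n-1$. Is there a $j$-admissible symmetrization?
\end{problem}

\begin{thebibliography}{9}
\bibitem{BGG} G. Bianchi, R. J. Gardner and P. Gronchi, Symmetrization in geometry, Adv. Math. vol. 306 (2017), 51--88.
\bibitem{CT} M. G. Crandall and L. Tartar, Some relations between nonexpansive and order preserving mappings, Proc. Amer. Math. Soc. vol. 78 (1980), 385--390.
\bibitem{Sa} C. Saroglou, On some problems concerning symmetrization operators, arXiv:1809.10715 (2018).
\bibitem{S} R. Schneider, Convex bodies: the Brunn--Minkowski theory. Second expanded edition. Cambridge University Press, Cambridge, 2014.
\end{thebibliography}

\end{document}
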